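\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KP}{\operatorname{KP}_{R}(\Lambda)}
\newcommand{\MCE}{\operatorname{MCE}}
\newcommand{\Lmin}{\Lambda^{\min}}
\newcommand{\GL}{\mathcal{G}_{\Lambda}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Uniqueness theorems for Kumjian-Pask algebras]{A short proof of the
uniqueness theorems for Kumjian-Pask algebras of finitely aligned higher-rank
graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the graded and Cuntz-Krieger uniqueness theorems of Clark and
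Pangalela directly from the Kumjian-Pask relations, for every finitely aligned
higher-rank graph and every commutative coefficient ring with identity. Both
theorems come from one short lemma, which removes the ghost paths from a
nonzero element by multiplying it on the right by a path. No analysis of the
core and no groupoid is needed. We then recover the Steinberg algebra model and
the characterisations of basic simplicity and simplicity.
\end{abstract}

\maketitle

\section{Introduction}

Higher-rank graphs and their $C^{\ast}$-algebras go back to Kumjian and Pask
\cite{KP00}, and Raeburn, Sims and Yeend carried the theory over to finitely
aligned graphs in \cite{RSY04}. The algebraic counterparts, called Kumjian-Pask
algebras, were defined in three stages: for row-finite graphs without sources
in \cite{ACaHR13}, for locally convex row-finite graphs in \cite{CFaH14}, and
for all finitely aligned graphs by Clark and Pangalela in \cite{CP17}. At each
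stage the central results are the graded and Cuntz-Krieger uniqueness theorems.
They say that, under suitable hypotheses, a homomorphism is injective as soon
as it kills no nonzero multiple of a vertex.

In the first two settings the proofs are elementary. They start by putting an
element in a normal form, using a relation that writes each vertex as a finite
sum over paths. A finitely aligned graph need not provide such relations, and
the route taken in \cite{CP17} is much longer. The graded theorem is proved
there by adapting the matrix units of \cite[Section~3]{RSY04} to the core. It
is used to identify the Kumjian-Pask algebra with the Steinberg algebra of the
boundary-path groupoid. That groupoid is shown to be effective when the graph
is aperiodic, and the Cuntz-Krieger theorem is then imported from the
uniqueness theorem for Steinberg algebras \cite{CEM15}. Ortega and Pardo later
obtained a Steinberg algebra model by way of inverse semigroups and tight
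groupoids \cite[Theorem~4.16]{OP20}.

In this paper we show that all of these steps can be bypassed. Given a nonzero
element $a$, we choose a path $\tau$ such that $as_{\tau}$ is nonzero and its
ghost paths have degree as small as possible. Minimality forces these ghost
paths to come from a non-exhaustive set, so one more multiplication removes
them all (Lemma~\ref{ghost-free}). What is left is a linear combination of
paths. Either the grading or aperiodicity then isolates one of its terms.

The idea of lowering the ghost degree comes from the theory of Leavitt path
algebras \cite{AA05,AA06}. There it is the first step in the Reduction Theorem
(see \cite{AMMS08} and \cite[Theorem~2.2.11]{AAS17}), which has recently been
extended to labelled graphs \cite{GNN26}. Our observation is that the step
works for all finitely aligned $k$-graphs, with the product in relation (KP4)
playing the part of $v-\sum ee^{\ast}$. For row-finite graphs without sources,
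the conclusion of Lemma~\ref{ghost-free} is contained in
\cite[Lemmas~4.2 and~4.3]{ACaHR13}. We use aperiodicity through the finite-path
condition of Lewin and Sims \cite{LS10}, and we derive that condition from the
definition in \cite{CP17} in a few lines (Lemma~\ref{separation}).

After fixing notation in Sections~\ref{sec-background} and~\ref{sec-families},
we prove the graded uniqueness theorem in Section~\ref{sec-graded} and the
Cuntz-Krieger uniqueness theorem in Section~\ref{sec-CK}. These proofs quote no
outside results, and neither theorem depends on the other. The last two
sections recover the remaining main results of \cite{CP17}: the Steinberg
algebra model in Section~\ref{sec-Steinberg}, and the simplicity criteria in
Section~\ref{sec-simplicity}. For these we quote only the basic properties of
boundary paths, of their groupoid, and of convolution.

\section{Background}\label{sec-background}

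We give $\N^{k}$ the coordinatewise order, with join $\vee$, and put
$|n|:=n_{1}+\cdots+n_{k}$. Throughout, $R$ is a commutative ring with
$1\neq0$.

\subsection{Higher-rank graphs.}
A \emph{$k$-graph} is a nonempty countable category $\Lambda$ with a functor
$d:\Lambda\to\N^{k}$ such that, whenever $d(\lambda)=m+n$, there is exactly one
factorisation $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. In particular,
$\Lambda$ has left and right cancellation. Morphisms are called \emph{paths},
and those of degree $0$ are the identities, or \emph{vertices}, which form the
set $\Lambda^{0}$. The range and source maps are $r$ and $s$, and we put
$v\Lambda:=r^{-1}(v)$, $\Lambda w:=s^{-1}(w)$ and
$v\Lambda w:=v\Lambda\cap\Lambda w$.

If $\omega=\lambda\nu$, then $\omega$ is an \emph{extension} of $\lambda$ and
$\lambda$ is an \emph{initial segment} of $\omega$. Let $\MCE(\lambda,\mu)$ be
the set of common extensions of $\lambda$ and $\mu$ of degree
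$d(\lambda)\vee d(\mu)$, and let
\[
\Lmin(\lambda,\mu):=\{(\rho,\tau):\lambda\rho=\mu\tau\in\MCE(\lambda,\mu)\}.
\]
The graph is \emph{finitely aligned} if all of these sets are finite. From now
on, $\Lambda$ is a finitely aligned $k$-graph.

Every common extension of $\lambda$ and $\mu$ has an initial segment in
$\MCE(\lambda,\mu)$. So $\Lmin(\lambda,\mu)$ is empty exactly when there is no
common extension, and then we write $\lambda\perp\mu$. This relation passes to
extensions of $\lambda$ and $\mu$, and it holds for distinct paths of equal
degree. A set $E\subseteq v\Lambda$ is \emph{exhaustive} if there is no
$\nu\in v\Lambda$ such that $\nu\perp\mu$ for all $\mu\in E$.

\subsection{Boundary paths.}
For $m\in(\N\cup\{\infty\})^{k}$, let $\Omega_{k,m}$ be the $k$-graph of pairs
$(p,q)\in\N^{k}\times\N^{k}$ with $p\leq q\leq m$, where $(p,q)(q,t)=(p,t)$ and
$d(p,q)=q-p$. For a degree-preserving functor $x:\Omega_{k,m}\to\Lambda$ we
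write $d(x):=m$, $x(n):=x(n,n)$ and $r(x):=x(0)$. The paths $x(0,n)$, for
$n\in\N^{k}$ with $n\leq d(x)$, are the \emph{initial segments} of $x$, and they
determine $x$. The shift $\sigma^{n}x$ is given by
$(\sigma^{n}x)(p,q):=x(n+p,n+q)$. For $\lambda\in\Lambda r(x)$, the functor
$\lambda x$ is the one whose initial segments are the initial segments of the
paths $\lambda\,x(0,n)$.

We call $x$ a \emph{boundary path} if, for every initial segment $\alpha$ of
$x$ and every finite exhaustive $E\subseteq s(\alpha)\Lambda$, there is
$\rho\in E$ such that $\alpha\rho$ is an initial segment of $x$. The boundary
paths form the set $\partial\Lambda$, and those with range $v$ form
$v\partial\Lambda$.

As in \cite{CP17}, $\Lambda$ is \emph{aperiodic} if for each $v\in\Lambda^{0}$
there is $x\in v\partial\Lambda$ such that $\lambda x\neq\mu x$ for all
distinct $\lambda,\mu\in\Lambda v$. It is \emph{cofinal} if for each
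$v\in\Lambda^{0}$ and $x\in\partial\Lambda$ there is $n\leq d(x)$ with
$v\Lambda x(n)\neq\emptyset$.

\section{Kumjian-Pask $\Lambda$-families}\label{sec-families}

To each path $\lambda$ we attach a symbol $\lambda^{\ast}$, its \emph{ghost
path}, with $v^{\ast}=v$ for vertices $v$.

\begin{definition}[{\cite[Definition~3.1]{CP17}}]
Elements $S_{\lambda},S_{\lambda^{\ast}}$ ($\lambda\in\Lambda$) of an
$R$-algebra form a \emph{Kumjian-Pask $\Lambda$-family} if
\begin{enumerate}
\item[(KP1)] $S_{v}S_{w}=\delta_{v,w}S_{v}$ for $v,w\in\Lambda^{0}$;
\item[(KP2)] $S_{\lambda}S_{\mu}=S_{\lambda\mu}$ and
$S_{\mu^{\ast}}S_{\lambda^{\ast}}=S_{(\lambda\mu)^{\ast}}$ when
$s(\lambda)=r(\mu)$;
\item[(KP3)] $S_{\lambda^{\ast}}S_{\mu}
=\sum_{(\rho,\tau)\in\Lmin(\lambda,\mu)}S_{\rho}S_{\tau^{\ast}}$ for
$\lambda,\mu\in\Lambda$;
\item[(KP4)] $\prod_{\mu\in E}(S_{v}-S_{\mu}S_{\mu^{\ast}})=0$ for
$v\in\Lambda^{0}$ and finite exhaustive $E\subseteq v\Lambda$.
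\end{enumerate}
The \emph{Kumjian-Pask algebra} $\KP$ is the $R$-algebra with generators
$s_{\lambda},s_{\lambda^{\ast}}$ and these relations.
\end{definition}

In \cite{CP17}, sets $E$ containing the vertex $v$ are excluded from (KP4) and
from the definition of a boundary path. Both conditions hold trivially for such
sets, so the definitions agree.

By construction, $\KP$ is universal for Kumjian-Pask $\Lambda$-families. The
relations are homogeneous when $s_{\lambda}$ has degree $d(\lambda)$ and
$s_{\lambda^{\ast}}$ has degree $-d(\lambda)$, so $\KP$ is $\Z^{k}$-graded. Two
special cases of (KP3) are
\begin{equation}\label{eq-orthogonal}
s_{\lambda^{\ast}}s_{\lambda}=s_{s(\lambda)},\qquad
s_{\lambda^{\ast}}s_{\mu}=0\quad\text{if }\lambda\perp\mu.
\end{equation}
By (KP1--3), the span of the elements $s_{\lambda}s_{\mu^{\ast}}$ with
$s(\lambda)=s(\mu)$ contains the generators and is closed under multiplication,
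so it is all of $\KP$. Also
\[
s_{\lambda}s_{\lambda^{\ast}}s_{\mu}s_{\mu^{\ast}}
=\sum_{\omega\in\MCE(\lambda,\mu)}s_{\omega}s_{\omega^{\ast}},
\]
so the elements $s_{\lambda}s_{\lambda^{\ast}}$ commute with each other. For
finite $E\subseteq v\Lambda$, put
\[
q_{E}:=\prod_{\mu\in E}(s_{v}-s_{\mu}s_{\mu^{\ast}}),
\]
where the empty product is $s_{v}$. Since the factors commute and
$s_{\mu^{\ast}}(s_{v}-s_{\mu}s_{\mu^{\ast}})=0$, we have
\begin{equation}\label{eq-q}
s_{\mu^{\ast}}q_{E}=0\quad\text{for }\mu\in E.
\end{equation}

\section{The graded uniqueness theorem}\label{sec-graded}

\begin{theorem}[The graded uniqueness theorem, {\cite[Theorem~4.1]{CP17}}]
\label{graded}
Let $\Lambda$ be a finitely aligned $k$-graph, and let $\pi$ be a graded ring
homomorphism from $\KP$ to a $\Z^{k}$-graded ring. If $\pi(cs_{v})\neq0$ for
all $c\in R\setminus\{0\}$ and $v\in\Lambda^{0}$, then $\pi$ is injective.
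\end{theorem}

The following lemma is the main step in both uniqueness theorems.

\begin{lemma}\label{ghost-free}
For each nonzero $a\in\KP$ there are a path $\tau$, a nonempty finite set
$F\subseteq\Lambda s(\tau)$ and scalars $c_{\lambda}\in R\setminus\{0\}$ such
that
\begin{equation}\label{eq-ghost-free}
as_{\tau}=\sum_{\lambda\in F}c_{\lambda}s_{\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
For $n\in\N^{k}$, let $L_{n}$ be the span of the $s_{\lambda}s_{\mu^{\ast}}$
with $s(\lambda)=s(\mu)$ and $d(\mu)\leq n$. Every element of $\KP$ lies in
some $L_{n}$. The ghost paths in the expansion of $s_{\mu^{\ast}}s_{\nu}$ given
by (KP3) come from paths of degree $(d(\mu)\vee d(\nu))-d(\nu)$, so
\begin{equation}\label{eq-lower}
L_{n}s_{\nu}\subseteq L_{n-d(\nu)}\quad\text{whenever }d(\nu)\leq n.
\end{equation}

Since $a$ is a finite sum of elements $as_{w}$ with $w\in\Lambda^{0}$, one of
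these is nonzero. So we can choose a path $\alpha$ and $n\in\N^{k}$ such that
$b:=as_{\alpha}$ is a nonzero element of $L_{n}$, with $|n|$ as small as
possible. Put $v:=s(\alpha)$. Since $b=bs_{v}$, collecting terms gives
\[
b=\sum_{\lambda\in H}c_{\lambda}s_{\lambda}+\sum_{\mu\in E}b_{\mu}s_{\mu^{\ast}},
\]
where $H\subseteq\Lambda v$ and $E\subseteq v\Lambda$ are finite,
$c_{\lambda}\in R\setminus\{0\}$, $b_{\mu}\in\KP$, and $0\neq d(\mu)\leq n$ for
$\mu\in E$.

For $\mu\in E$, the element $bs_{\mu}=as_{\alpha\mu}$ lies in $L_{n-d(\mu)}$ by
\eqref{eq-lower}, so it is zero by the minimality of $|n|$. Hence $b=bq_{E}$,
and \eqref{eq-q} gives
\[
0\neq b=\Big(\sum_{\lambda\in H}c_{\lambda}s_{\lambda}\Big)q_{E}.
\]
Thus $H\neq\emptyset$ and $q_{E}\neq0$. By (KP4), $E$ is not exhaustive, so
there is $\nu\in v\Lambda$ with $\nu\perp\mu$ for all $\mu\in E$. Now
\eqref{eq-orthogonal} gives
\[
as_{\alpha\nu}=bs_{\nu}=\sum_{\lambda\in H}c_{\lambda}s_{\lambda\nu}.
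\]
The paths $\lambda\nu$ are distinct, so we may take $\tau:=\alpha\nu$ and
$F:=H\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graded}]
Suppose that $0\neq a\in\ker\pi$. Write $as_{\tau}$ as in
\eqref{eq-ghost-free} and fix $\lambda\in F$. Since $\pi$ is graded, its kernel
contains the component of $as_{\tau}$ of degree $d(\lambda)$. So, by
\eqref{eq-orthogonal}, it contains
\[
s_{\lambda^{\ast}}\sum_{\mu\in F,\ d(\mu)=d(\lambda)}c_{\mu}s_{\mu}
=c_{\lambda}s_{s(\lambda)},
\]
contrary to the hypothesis.
\end{proof}

\section{The Cuntz-Krieger uniqueness theorem}\label{sec-CK}

\begin{theorem}[The Cuntz-Krieger uniqueness theorem,
{\cite[Theorem~8.1]{CP17}}]\label{CK}
Let $\Lambda$ be an aperiodic finitely aligned $k$-graph. For each nonzero
$a\in\KP$ there are $\alpha,\beta\in\Lambda$, $v\in\Lambda^{0}$ and
$c\in R\setminus\{0\}$ such that $s_{\alpha^{\ast}}as_{\beta}=cs_{v}$.
Consequently, a ring homomorphism $\pi:\KP\to A$ is injective provided that
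$\pi(cs_{v})\neq0$ for all $c\in R\setminus\{0\}$ and $v\in\Lambda^{0}$.
\end{theorem}

Here there is no grading to separate the terms of \eqref{eq-ghost-free}, so we
separate them by extending the paths. The next lemma is known: its conclusion
is the aperiodicity condition of Lewin and Sims, and it follows from
\cite[Proposition~3.6]{LS10} and \cite[Proposition~2.11]{Sh12}. We give a
direct proof. The exhaustive set in it is the one that Evans and Sims attach to
a generalised cycle \cite[Lemma~3.2]{ES12}.

\begin{lemma}\label{separation}
Suppose that $\Lambda$ is aperiodic, and let $\lambda,\mu\in\Lambda v$ be
distinct. Then $\lambda\nu\perp\mu\nu$ for some $\nu\in v\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $\lambda\nu$ and $\mu\nu$ have a common extension for every
$\nu\in v\Lambda$. We show that $\lambda x=\mu x$ for every
$x\in v\partial\Lambda$, which contradicts aperiodicity.

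Let $\alpha$ be an initial segment of $x$, and consider the finite set
\[
E:=\{\rho\in s(\alpha)\Lambda:\mu\alpha\rho\in\MCE(\mu\alpha,\lambda\alpha)\}.
\]
For $\eta\in s(\alpha)\Lambda$, the paths $\mu\alpha\eta$ and
$\lambda\alpha\eta$ have a common extension $\mu\alpha\omega$. This path
extends both $\mu\alpha$ and $\lambda\alpha$, so it extends $\mu\alpha\rho$ for
some $\rho\in E$. Cancelling $\mu\alpha$ shows that $\omega$ extends both
$\eta$ and $\rho$. Thus $E$ is exhaustive.

Since $x$ is a boundary path, $\alpha\rho$ is an initial segment of $x$ for
some $\rho\in E$. Then $\mu\alpha\rho$ is an initial segment of $\mu x$, and
hence so is $\lambda\alpha$. As $\alpha$ was arbitrary, every initial segment
of $\lambda x$ is an initial segment of $\mu x$. By symmetry,
$\lambda x=\mu x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CK}]
Write $as_{\tau}$ as in \eqref{eq-ghost-free}, and list $F$ as
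$\lambda,\mu_{1},\ldots,\mu_{m}$. Put $\nu_{0}:=s(\tau)$. Given $\nu_{i-1}$,
apply Lemma~\ref{separation} to the distinct paths $\lambda\nu_{i-1}$ and
$\mu_{i}\nu_{i-1}$ to get an extension $\nu_{i}$ of $\nu_{i-1}$ with
$\lambda\nu_{i}\perp\mu_{i}\nu_{i}$. Then $\nu:=\nu_{m}$ satisfies
$\lambda\nu\perp\mu_{i}\nu$ for all $i$, and \eqref{eq-orthogonal} gives
\[
s_{(\lambda\nu)^{\ast}}\,a\,s_{\tau\nu}
=\sum_{\mu\in F}c_{\mu}s_{(\lambda\nu)^{\ast}}s_{\mu\nu}
=c_{\lambda}s_{s(\nu)}.
\]
This is the first assertion. The second follows because the left-hand side lies
in $\ker\pi$ whenever $a$ does.
\end{proof}

\section{Steinberg algebras}\label{sec-Steinberg}

We first state the facts that we quote. The set $\partial\Lambda$ is closed
under the operations $x\mapsto\sigma^{n}x$ and $x\mapsto\lambda x$, and
$v\partial\Lambda\neq\emptyset$ for every vertex $v$
\cite[Lemmas~5.13 and~5.15]{FMY05}. For $s(\lambda)=s(\mu)$, put
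\[
Z(\lambda,\mu):=\{(\lambda z,d(\lambda)-d(\mu),\mu z):z\in s(\lambda)\partial\Lambda\}.
\]
The union of these sets is the \emph{boundary-path groupoid} $\GL$, with
product $(x,m,y)(y,n,z)=(x,m+n,z)$. Its unit space is identified with
$\partial\Lambda$, so that $Z(\lambda,\lambda)$ becomes
$Z(\lambda):=\{\lambda z:z\in s(\lambda)\partial\Lambda\}$. By
\cite{FMY05,Y07}, $\GL$ is a Hausdorff ample groupoid in which each
$Z(\lambda,\mu)$ is a compact open bisection, and the sets
\[
Z(\lambda\setminus G):=Z(\lambda)\setminus\bigcup_{\nu\in G}Z(\lambda\nu),
\qquad G\subseteq s(\lambda)\Lambda\text{ finite},
\]
form a basis of compact open sets for $\partial\Lambda$.

The \emph{Steinberg algebra} $A_{R}(\GL)$ consists of the locally constant,
compactly supported functions $\GL\to R$ under convolution, and
$1_{U}1_{V}=1_{UV}$ for compact open bisections $U$ and $V$ \cite{St10}. It is
$\Z^{k}$-graded: the functions of degree $n$ are those supported on triples
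$(x,n,y)$.

\begin{proposition}[{\cite[Proposition~5.4]{CP17}}]\label{Steinberg}
There is a graded isomorphism $\pi_{T}:\KP\to A_{R}(\GL)$ sending $s_{\lambda}$
to $T_{\lambda}:=1_{Z(\lambda,s(\lambda))}$ and $s_{\lambda^{\ast}}$ to
$T_{\lambda^{\ast}}:=1_{Z(s(\lambda),\lambda)}$. In particular, $cs_{v}\neq0$
for all $c\in R\setminus\{0\}$ and $v\in\Lambda^{0}$.
\end{proposition}

\begin{proof}
Multiplying bisections gives (KP1), (KP2) and
$T_{\lambda}T_{\mu^{\ast}}=1_{Z(\lambda,\mu)}$ for $s(\lambda)=s(\mu)$. The
product $Z(s(\lambda),\lambda)Z(\mu,s(\mu))$ consists of the triples
$(x,d(\mu)-d(\lambda),y)$ with $\lambda x=\mu y$. This equation holds exactly
when $x=\rho z$ and $y=\tau z$ for some $z\in\partial\Lambda$ and some,
necessarily unique, $(\rho,\tau)\in\Lmin(\lambda,\mu)$. So the product is the
disjoint union of the sets $Z(\rho,\tau)$, which is (KP3). Next,
\begin{equation}\label{eq-basic-set}
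T_{\lambda}\Big(\prod_{\nu\in G}(T_{s(\lambda)}-T_{\nu}T_{\nu^{\ast}})\Big)
T_{\lambda^{\ast}}=1_{Z(\lambda\setminus G)}.
\end{equation}
If $G$ is exhaustive, then $Z(\lambda\setminus G)=\emptyset$ by the definition
of a boundary path, and taking $\lambda$ to be a vertex gives (KP4). Hence
$\pi_{T}$ exists. It is graded and $\pi_{T}(cs_{v})=c1_{Z(v)}\neq0$ for
$c\neq0$, so it is injective by Theorem~\ref{graded}.

Let $B$ be the image of $\pi_{T}$. By \eqref{eq-basic-set} and the identity
$1_{K\cup K'}=1_{K}+1_{K'}-1_{K}1_{K'}$ for sets of units, $B$ contains $1_{K}$
for every compact open $K\subseteq\partial\Lambda$. So if $U$ is a compact open
subset of some $Z(\lambda,\mu)$, then
$1_{U}=1_{r(U)}T_{\lambda}T_{\mu^{\ast}}\in B$. The sets $Z(\lambda,\mu)$ are
clopen and cover $\GL$, so every compact open subset of $\GL$ is a finite
disjoint union of such sets $U$. The characteristic functions of compact open
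sets span $A_{R}(\GL)$, and therefore $B=A_{R}(\GL)$.
\end{proof}

\section{Basic simplicity and simplicity}\label{sec-simplicity}

An ideal $I$ of $\KP$ is \emph{basic} if $cs_{v}\in I$ with
$c\in R\setminus\{0\}$ implies $s_{v}\in I$. The algebra is \emph{basically
simple} if it has no nonzero proper basic ideal.

\begin{theorem}[{\cite[Theorems~9.3 and~9.4]{CP17}}]\label{simplicity}
Let $\Lambda$ be a finitely aligned $k$-graph.
\begin{enumerate}
\item[(a)] $\KP$ is basically simple if and only if $\Lambda$ is aperiodic and
cofinal.
\item[(b)] $\KP$ is simple if and only if $R$ is a field and $\Lambda$ is
aperiodic and cofinal.
\end{enumerate}
\end{theorem}

With Theorem~\ref{CK} in hand, the proof uses only standard devices: modules
supported on orbits, and a Baire category argument like that of
\cite[Proposition~3.6]{R08}.

\begin{proof}
We identify $\KP$ with $A_{R}(\GL)$ by Proposition~\ref{Steinberg}.

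(a) $(\Leftarrow)$ Let $I$ be a nonzero basic ideal. By Theorem~\ref{CK}, $I$
contains some $s_{v}$. Fix $w\in\Lambda^{0}$. By cofinality, each $x\in Z(w)$
has an initial segment $\lambda$ for which there is
$\alpha\in v\Lambda s(\lambda)$, and then
$s_{\lambda}s_{\lambda^{\ast}}
=s_{\lambda}s_{\alpha^{\ast}}s_{v}s_{\alpha}s_{\lambda^{\ast}}\in I$.
By compactness, there is a finite set $E\subseteq w\Lambda$ of such paths
$\lambda$ with $Z(w\setminus E)=\emptyset$. Then $q_{E}=0$ by
\eqref{eq-basic-set}, while $q_{E}\equiv s_{w}$ modulo $I$. So $I$ contains
every $s_{w}$, and $I=\KP$.

$(\Rightarrow)$ The algebra acts on the free $R$-module with basis
$\partial\Lambda$ by $f\cdot y:=\sum_{s(g)=y}f(g)\,r(g)$. Thus
$s_{\lambda}\cdot y$ is $\lambda y$ if $r(y)=s(\lambda)$ and is $0$ otherwise.
For $x\in\partial\Lambda$, the orbit
$\{\lambda\sigma^{n}x:n\leq d(x),\ \lambda\in\Lambda x(n)\}$ spans a submodule.
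Let $I_{x}$ be its annihilator. For $c\neq0$, we have $cs_{v}\in I_{x}$ if and
only if $v\Lambda x(n)=\emptyset$ for all $n\leq d(x)$. So $I_{x}$ is basic and
does not contain $s_{r(x)}$. Hence $I_{x}=0$ for every $x$. Since each $s_{v}$
is nonzero, $\Lambda$ is cofinal.

Suppose that $\Lambda$ is not aperiodic. Then, for some $v$, the nonempty
compact Hausdorff space $Z(v)$ is the union of the countably many closed sets
$\{x\in Z(v):\lambda x=\mu x\}$, indexed by distinct
$\lambda,\mu\in\Lambda v$. By Baire's theorem, one of them contains a nonempty
set $Z(\alpha\setminus G)$. Since $G$ is not exhaustive, there is
$\nu\in s(\alpha)\Lambda$ with $\nu\perp\gamma$ for all $\gamma\in G$, and
$\tau:=\alpha\nu$ satisfies $Z(\tau)\subseteq Z(\alpha\setminus G)$. So
$\lambda\tau y=\mu\tau y$ for all $y\in s(\tau)\partial\Lambda$, and
$s_{\lambda\tau}-s_{\mu\tau}$ lies in every $I_{x}$. But $\lambda\tau$ and
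$\mu\tau$ are distinct initial segments of one boundary path, so their degrees
differ. Thus $s_{\lambda\tau}$ and $s_{\mu\tau}$ are nonzero homogeneous
elements of different degrees, and $I_{x}\neq0$, a contradiction.

(b) If $R$ is a field, then every ideal is basic and (a) applies. Otherwise $R$
has a nonzero proper ideal $J$, and the $J$-valued functions form a nonzero
proper ideal of $A_{R}(\GL)$.
\end{proof}

\end{document}
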